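\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Homology operations for gravity algebras via a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossi determined the $\Sigma_n$-equivariant mod $p$ homology of the moduli space
$\M_{0,n+1}$, with trivial and with sign coefficients. These groups index homology
operations for gravity algebras, and they are also the homology of the braid group
modulo its center. We give a short proof of his results. The hard case is that of
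trivial coefficients with $p\mid n(n-1)$. We settle it with one explicit
$\Z/p$-equivariant map from the configuration space of the plane to $\Omega^2S^3$,
built from the Wronskian of two polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

In arity $n$, Getzler's gravity operad \cite{GetzlerGrav} is a shift of the homology of
$\M_{0,n+1}$, the moduli space of rational curves with $n+1$ marked points. Rossi
\cite{Rossi} showed that the classes of
\[
H_*^{\Sigma_n}(\M_{0,n+1};\F_p)\qquad\text{and}\qquad
H_*^{\Sigma_n}(\M_{0,n+1};\F_p(\pm1))
\]
act on the even, respectively odd, degree homology of a gravity algebra, and he computed
both groups. Here $\F_p(\pm1)$ is the sign representation. The purpose of this paper is
to simplify that computation.

Let $C_n$ be the space of $n$-element subsets of $\C$, on which $S^1$ acts by rotations.
Let $G_n$ be the quotient of the braid group $B_n=\pi_1(C_n)$ by the full twist. For
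$n\geq2$ and either system of coefficients,
\[
H_*^{\Sigma_n}(\M_{0,n+1})\cong H_*^{S^1}(C_n)\cong H_*(G_n).
\]
For $n\geq3$ the full twist generates the center, so $G_n=B_n/Z(B_n)$. The group
$G_2=\Z/2$ is also denoted in this way in \cite{Rossi}.

For odd $p$, F.~Cohen \cite{CLM} proved that
\begin{equation}\label{eq:cohen}
\bigoplus_{n\geq0}H_*(C_n;\F_p)=
\F_p[\iota,\beta_1,\beta_2,\dots]\otimes\Lambda(u,\alpha_1,\alpha_2,\dots).
\end{equation}
The summand $H_*(C_n;\F_p)$ is spanned by the monomials of total weight $n$, where:
\[
\begin{tabular}{lcccc}
\toprule
 & $\iota$ & $u$ & $\alpha_j$ & $\beta_j$\\
\midrule
weight & $1$ & $2$ & $2p^j$ & $2p^j$\\
degree & $0$ & $1$ & $2p^j-1$ & $2p^j-2$\\
\bottomrule
\end{tabular}
\]
We write $\Delta$ for the degree one operator on $H_*(C_n;\F_p)$ defined by the circle
action, and $c$ for a variable of degree two. The isomorphisms in the next two theorems
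are isomorphisms of graded vector spaces.

\begin{thm}[Rossi]\label{thm:even}
Let $p$ be a prime and $n\geq0$.
\begin{enumerate}
\item[(a)] If $n\equiv0,1\pmod p$, then $H_*(C_n;\F_p)$ injects into
$H_*^{S^1}(C_n;\F_p)$, and
\[
H_*^{S^1}(C_n;\F_p)\cong H_*(C_n;\F_p)\otimes\F_p[c].
\]
\item[(b)] If $n\not\equiv0,1\pmod p$, then the natural map induces an isomorphism
\[
\coker\Delta\cong H_*^{S^1}(C_n;\F_p).
\]
The monomials of weight $n$ in \eqref{eq:cohen} that do not contain $u$ give a basis.
\end{enumerate}
\end{thm}

For the sign representation, let $p$ be odd and consider the algebra
\[
A=\Lambda(x,Q^1x,Q^2x,\dots)\otimes\F_p[\beta Q^1x,\beta Q^2x,\dots].
\]
Here $x$ has degree and weight $1$. The generators $Q^jx$ and $\beta Q^jx$ have weight
$p^j$, and degrees $2p^j-1$ and $2p^j-2$. Let $A_n$ be the part of weight $n$, and let
$s$ raise degrees by one.

\begin{thm}[Rossi]\label{thm:odd}
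For $p$ odd and $n\geq2$,
\[
s^nH_*(G_n;\F_p(\pm1))\cong A_n\otimes\F_p[c].
\]
Thus a basis is indexed by the $a\otimes c^k$, with $a\in A$ a monomial of weight $n$
and $k\geq0$.
\end{thm}

\paragraph{Strategy of the proof (Theorem \ref{thm:even}):}
Most of the work in \cite{Rossi} goes into part (a). There one identifies the
$\Z/p$-fixed points of $C_n$ and computes their homology using configurations of two
colors. An inductive bijection of monomials shows that $C_n$ and its fixed set have the
same total Betti number, and localization in equivariant cohomology then gives the
result.

We replace all of these steps by a formula. View $C_n$ as the space of monic polynomials
$f$ of degree $n$ with simple roots. When $n\equiv0,1\pmod p$, some $g\in C_n$ is fixed
by $\Z/p$. After normalization,
\[
f\longmapsto(\bar gf+\bar g'f',\ gf'-g'f)
\]
defines a map $C_n\to\Omega^2S^3$. It is injective in homology because Segal's map
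$f\mapsto f'/f$ factors through it. A $p$-th root of unity $\lambda$ fixes the first
coordinate and multiplies the second by $\lambda^{2n-1}=\lambda^{\pm1}$. So the action
is the standard one on $\Omega^2\Sigma^2S^1$, which becomes trivial in
$QS^1=\Omega^\infty\Sigma^\infty S^1$. As stabilization is injective in homology, (a)
follows. Part (b) is deduced from (a) and $\Delta^2=0$.

\paragraph{Strategy of the proof (Theorem \ref{thm:odd}):}
The homomorphism $B_n\to\Sigma_n$ is injective on homology with sign coefficients, and
it factors through $G_n$. This injectivity is the weight $n$ part of that of
stabilization, so the two theorems have a common source.

\paragraph{Earlier work:}
The map $f'/f$ is, up to complex conjugation, the electric field of Segal \cite{Segal}.
Maps into loop spaces built from the jet $(f,f')$ appear in work of Vassiliev and of
Guest, Kozlowski and Yamaguchi; see \cite{GKY}. The action we use on $\Omega^2S^3$ is
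the diagonal one of \cite{SW,GM}.

Detecting classes by stabilization is how Rossi treats sign coefficients and the prime
$2$, with methods based on \cite{BCP}. Lemma \ref{lem:loops} and Section \ref{sec:odd}
are versions of his argument that avoid fiberwise configuration spaces. He notes that
this argument fails at odd primes for labels in an even sphere, which is the case of
trivial coefficients. The new point here is Proposition \ref{prop:wronskian}, which
removes that obstacle. The idea of computing $\Delta$ in case (b) from its vanishing in
case (a) is also Rossi's.

No result of \cite{Rossi} is assumed. Apart from textbook topology, we use only the
classical nonequivariant computations and the Batalin--Vilkovisky identity stated in
Section \ref{sec:classical}.

\paragraph{Plan for the paper:}
Section \ref{sec:prelim} collects the background. Theorem \ref{thm:even} is proved in
Section \ref{sec:even}, and Theorem \ref{thm:odd} in Section \ref{sec:odd}.

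\section{Preliminaries}\label{sec:prelim}

Coefficients are $\F_p$ unless others are shown. We identify $\Z/p$ with the group of
$p$-th roots of unity. For an $S^1$-space $X$ and $G=S^1$ or $\Z/p$, we put
$X_G=S^\infty\times_GX$ and $H_*^G(X)=H_*(X_G)$. The inclusion of a fiber is denoted by
$i:X\to X_{S^1}$.

\subsection{Homotopy models}\label{sec:models}

Let $n\geq2$ and let $F_n$ be the ordered configuration space of $\C$. The affine group
of $\C$, which is homotopy equivalent to $S^1$, acts freely on $F_n$ with quotient
$\M_{0,n+1}$. The group $\Sigma_n$ acts freely with quotient $C_n$. Hence the homotopy
quotients $(\M_{0,n+1})_{\Sigma_n}$ and $(C_n)_{S^1}$ are both models for that of $F_n$
by $S^1\times\Sigma_n$.

The space $C_n$ is aspherical, and an orbit of $S^1$ represents the full twist, which
has infinite order. So $(C_n)_{S^1}$ is a $K(G_n,1)$, and $i$ induces the quotient map
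$B_n\to G_n$.

\subsection{Circle actions}

Let $X$ be an $S^1$-space. The operator $\Delta$ sends $y\in H_*(X)$ to the image of
$[S^1]\times y$ under the action map, and $\Delta^2=0$. Up to homotopy $i$ is a
principal circle bundle. It therefore has a Gysin sequence
\[
\cdots\to H_{k-1}^{S^1}(X)\xrightarrow{\tau}H_k(X)\xrightarrow{i_*}H_k^{S^1}(X)
\to H_{k-2}^{S^1}(X)\xrightarrow{\tau}H_{k-1}(X)\to\cdots,
\]
and this holds with any local system on $X_{S^1}$ as coefficients. The pullback of the
bundle along $i$ is $S^1\times X\to X$, and the bundle map is the action. By naturality,
$\tau i_*=\pm\Delta$. In particular $i_*\Delta=0$.

\begin{lem}\label{lem:gysin}
Let $X$ be an $S^1$-space.
\begin{enumerate}
\item[(1)] Let $L$ be a local system of $\F_p$-vector spaces on $X_{S^1}$. If $i_*$ is
injective on $H_*(X;L)$, then $H_*^{S^1}(X;L)\cong H_*(X;L)\otimes\F_p[c]$.
\item[(2)] If $H_*(X)\to H_*^{\Z/p}(X)$ is injective, then so is $i_*$.
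\item[(3)] If $\ker\Delta=\im\Delta$, then $i_*$ induces an isomorphism
$\coker\Delta\cong H_*^{S^1}(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $\tau=0$, so $H_k^{S^1}(X;L)\cong H_k(X;L)\oplus H_{k-2}^{S^1}(X;L)$ for all $k$.

(2) Consider the bundle $q:X_{\Z/p}\to X_{S^1}$, whose fiber is a circle. Let $t$ be the
pullback to $X_{\Z/p}$ of a generator of $H^1(B\Z/p)$. It vanishes on $X$. It is nonzero
on the fiber of $q$, because the fundamental group of that circle maps onto $\Z/p$. By
Leray--Hirsch, every class in $H^*(X_{\Z/p})$ has the form $q^*y+t\,q^*y'$, and such a
class restricts to $i^*y$ on $X$. So if $H^*(X_{\Z/p})\to H^*(X)$ is onto, then so is
$i^*$. This is the dual of the claim.

(3) We show by induction on $k$ that $i_*$ is onto in degree $k$, starting from negative
degrees. By induction, every element of $H_{k-2}^{S^1}(X)$ has the form $i_*y$. If
$\tau i_*y=0$, then $y\in\ker\Delta=\im\Delta$, so $i_*y=0$. Thus $\tau$ is injective on
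$H_{k-2}^{S^1}(X)$, and by exactness $i_*$ is onto in degree $k$. Finally,
$\ker i_*=\im\tau=\im(\tau i_*)=\im\Delta$.
\end{proof}

\subsection{Configuration spaces and loop spaces}\label{sec:classical}

The scanning map $C_n\to\Omega^2S^2$ sends a configuration to the map that wraps a small
disk around each point once over $S^2$, and is constant elsewhere. The following facts
are in \cite[Part~I, \S4, and Part~III, \S\S3--4]{CLM}; see also \cite{Segal}, and
\cite[\S5]{Salvatore} for a summary. We write $Q^j$ for the $j$-th iterate of the
Dyer--Lashof operation $Q$ of double loop spaces, and $\beta$ for the Bockstein.

\begin{thm}[Cohen, Dyer--Lashof, May, Segal]\label{thm:classical}\leavevmode
\begin{enumerate}
\item[(1)] For $p$ odd, the ring $\bigoplus_nH_*(C_n)$ is given by \eqref{eq:cohen},
where $u$ is the Browder bracket $[\iota,\iota]$, $\alpha_j=Q^ju$ and
$\beta_j=\beta Q^ju$. For $p=2$ it is $\F_2[\iota,Q^1\iota,Q^2\iota,\dots]$.
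\item[(2)] Scanning identifies $H_*(\Omega^2S^2)$ with the localization of this ring at
$\iota$.
\item[(3)] The ring $H_*(\Omega^2S^3)$ is $A$ for $p$ odd, and
$\F_2[x,Q^1x,Q^2x,\dots]$ for $p=2$. Stabilization takes these generators to part of a
set of free commutative algebra generators of $H_*(QS^1)$. In particular,
$H_*(\Omega^2S^3)\to H_*(QS^1)$ is injective.
\item[(4)] The map in (3) is the direct sum, over the weights $n$, of the natural maps
\[
s^nH_*(B_n;\F_p(\pm1))\to s^nH_*(\Sigma_n;\F_p(\pm1)).
\]
In particular these are injective, and for $p$ odd their source is $A_n$.
\end{enumerate}
\end{thm}

From now on we identify a point of $C_n$ with the monic polynomial $f$ having it as set
of roots. The pair $(f(z),f'(z))$ is never zero, and $f'/f\to0$ at infinity. So, taking
$[1:0]$ as the base point of $\C P^1$, we have Segal's map
\[
e:C_n\to\Omega^2\C P^1,\qquad e(f)(z)=[f(z):f'(z)].
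\]

\begin{cor}\label{cor:segal}
The map $e$ is injective in homology.
\end{cor}

\begin{proof}
We have $f'/f=\sum_k(z-z_k)^{-1}$, where the $z_k$ are the roots. Deform the $k$-th
numerator linearly from $1$ to a bump function supported in a small disk around $z_k$
and equal to $1$ at $z_k$. This is a homotopy from $e$ to the scanning map. Since
$\iota$ is a polynomial generator, localization at $\iota$ is injective.
\end{proof}

Finally, $\bigsqcup_nC_n$ is equivalent to an algebra over the framed little disks, with
$S^1$ acting by rotations. Its homology is therefore a Batalin--Vilkovisky algebra
\cite{GetzlerBV,SW}. That is, the Browder bracket is a graded derivation in each
variable, and
\begin{equation}\label{eq:bv}
\Delta(ab)=\Delta(a)\,b+(-1)^{|a|}a\,\Delta(b)+(-1)^{|a|}[a,b].
\end{equation}

\section{Operations on classes of even degree}\label{sec:even}

\subsection{The case $n\equiv0,1$ mod $p$}

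Let $S^3\subset\C^2$ be the unit sphere, with base point $(1,0)$ and action
$\lambda\cdot(a,b)=(a,\lambda b)$. Stereographic projection from $(1,0)$ identifies it
with the one-point compactification $(\C\oplus\R)^+$, where $S^1$ rotates the summand
$\C$. Let $W=\Omega^2S^3$ be the space of based maps $\phi:\C^+\to S^3$, with the action
\[
(\lambda\phi)(\lambda z)=\lambda\cdot\phi(z).
\]

\begin{lem}\label{lem:loops}
The map $H_*(W)\to H_*^{S^1}(W)$ is injective.
\end{lem}

\begin{proof}
A unit vector $v\in\C^k$ gives a splitting $\C^k=\C v\oplus v^\perp$ and an isomorphism
$\C\cong\C v$. For $\phi\in W$, smash $\phi$ with the identity of $(v^\perp)^+$ to obtain
\[
\phi_v:(\C^k)^+\to(\C^k\oplus\R)^+.
\]
Replacing $v$ by $\lambda v$ only changes the isomorphism $\C\cong\C v$, and
$\phi_{\lambda v}=(\lambda\phi)_v$. Hence $(v,\phi)\mapsto\phi_v$ defines maps
$S^{2k-1}\times_{S^1}W\to\Omega^{2k}S^{2k+1}$, compatible as $k$ grows. In the colimit
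we get a map $W_{S^1}\to QS^1$. Its restriction to the fiber $W$ is stabilization, which
is injective in homology by Theorem \ref{thm:classical}(3).
\end{proof}

\begin{prop}\label{prop:wronskian}
Let $n\geq2$ with $n\equiv0,1\pmod p$. There is a $\Z/p$-equivariant map $C_n\to W$ that
is injective in homology.
\end{prop}

\begin{proof}
Rotation of the roots acts on polynomials by
\begin{equation}\label{eq:rotation}
(\lambda f)(\lambda z)=\lambda^nf(z),\qquad
(\lambda f)'(\lambda z)=\lambda^{n-1}f'(z).
\end{equation}
Take $g=z^n-1$ if $n\equiv0$, and $g=z^n-z$ if $n\equiv1$. Then $g\in C_n$ is fixed by
$\Z/p$. Put
\[
Jf=\frac{(f,f')}{\|(f,f')\|}:\C\to S^3,\qquad
U=\frac{1}{\|(g,g')\|}
\begin{pmatrix}\bar g&\bar g'\\-g'&g\end{pmatrix}:\C\to SU(2),
\]
so that $U(z)\,Jg(z)=(1,0)$. Define $h(f)(z)=U(z)\,Jf(z)$. This is the unit vector in
the direction of
\begin{equation}\label{eq:wronskian}
(\bar gf+\bar g'f',\ gf'-g'f).
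\end{equation}
As $z\to\infty$, the vector \eqref{eq:wronskian} equals
$(|z|^{2n},0)+O(|z|^{2n-1})$, locally uniformly in $f$. So $h(f)(z)\to(1,0)$, and $h$ is
a continuous map $C_n\to W$.

\emph{Injectivity.} For $\phi\in W$ put $r(\phi)(z)=[U(z)^{-1}\phi(z)]\in\C P^1$. Since
$U(z)$ is an isometry,
\[
\|U(z)^{-1}\phi(z)-Jg(z)\|=\|\phi(z)-(1,0)\|\longrightarrow0\qquad(z\to\infty).
\]
Also $[Jg(z)]\to[1:0]$, so $r(\phi)$ extends to a based map $\C^+\to\C P^1$. The map
$r:W\to\Omega^2\C P^1$ is Lipschitz for the uniform metrics, hence continuous. By
construction $r\circ h=e$. So $h_*$ is injective by Corollary \ref{cor:segal}.

\emph{Equivariance.} Let $\lambda\in\Z/p$, and write $h(f)(z)=(a,b)$. Applying
\eqref{eq:rotation} to $f$ and to $g=\lambda g$ in \eqref{eq:wronskian} gives
\[
h(\lambda f)(\lambda z)=(a,\lambda^{2n-1}b).
\]
If $n\equiv1$, then $\lambda^{2n-1}=\lambda$ and $h$ is equivariant. If $n\equiv0$, then
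$\lambda^{2n-1}=\bar\lambda$. In that case $h$ becomes equivariant after composing with
the homeomorphism of $W$ induced by $(a,b)\mapsto(a,\bar b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}(a)]
For $n\leq1$ the space $C_n$ is contractible and the statement is clear. For $n\geq2$,
the map of Proposition \ref{prop:wronskian} shows that the composite
$C_n\to W\to W_{S^1}$ factors as
\[
C_n\to(C_n)_{\Z/p}\to W_{\Z/p}\to W_{S^1}.
\]
This composite is injective in homology, by that proposition and Lemma \ref{lem:loops}.
Hence $H_*(C_n)\to H_*^{\Z/p}(C_n)$ is injective. Now apply parts (2) and (1) of Lemma
\ref{lem:gysin}.
\end{proof}

\subsection{The case $n\not\equiv0,1$ mod $p$}

\begin{proof}[Proof of Theorem \ref{thm:even}(b)]
The hypothesis forces $p$ to be odd. Let $y$ be a monomial in the $\alpha_j$ and
$\beta_j$, possibly $y=1$. Its weight $w(y)$ is divisible by $p$. Part (a) and
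$i_*\Delta=0$ therefore give $\Delta(y)=\Delta(\iota y)=0$.

Since $\Delta(\iota)=0$, identity \eqref{eq:bv} gives
$\Delta(\iota b)=\iota\Delta(b)+[\iota,b]$ for every $b$. Taking $b=y$ shows that
$[\iota,y]=0$, whence $[\iota,\iota^ky]=k\,\iota^{k-1}uy$. Taking $b=\iota^ky$, we
obtain by induction on $k$
\begin{equation}\label{eq:delta}
\Delta(\iota^ky)=\binom k2\,\iota^{k-2}uy.
\end{equation}

Now let $y$ range over the monomials with $w(y)\leq n$, and put $k=n-w(y)$. Then
$k\equiv n\not\equiv0,1\pmod p$, so $k\geq2$ and $\binom k2\neq0$ in $\F_p$. The
monomial basis of $H_*(C_n)$ is thus the disjoint union of the pairs
\[
\{\iota^ky,\ \iota^{k-2}uy\}.
\]
By \eqref{eq:delta}, $\Delta$ sends the first element of each pair to a nonzero multiple
of the second. It kills the second because $\Delta^2=0$. So $\ker\Delta$ and $\im\Delta$
are both spanned by the monomials containing $u$, and Lemma \ref{lem:gysin}(3) finishes
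the proof.
\end{proof}

\section{Operations on classes of odd degree}\label{sec:odd}

\subsection{The computation}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
The full twist is a pure braid, so $B_n\to\Sigma_n$ factors through $G_n$. The composite
\[
H_*(B_n;\F_p(\pm1))\xrightarrow{i_*}H_*(G_n;\F_p(\pm1))\to H_*(\Sigma_n;\F_p(\pm1))
\]
is injective by Theorem \ref{thm:classical}(4), and hence so is $i_*$. Lemma
\ref{lem:gysin}(1) gives
\[
H_*(G_n;\F_p(\pm1))\cong H_*(B_n;\F_p(\pm1))\otimes\F_p[c],
\]
and $s^nH_*(B_n;\F_p(\pm1))=A_n$.
\end{proof}

\subsection{Examples}

Take $p=3$.
\begin{description}
\item[$n=6$, trivial coefficients:] The monomials of weight $6$ are $\iota^6$,
$\iota^4u$, $\beta_1$ and $\alpha_1$. So $H_*(G_6)$ has Poincar\'e series
$(1+t+t^4+t^5)/(1-t^2)$.
\item[$n=8$, trivial coefficients:] The monomials of weight $8$ without $u$ are
$\iota^8$, $\iota^2\beta_1$ and $\iota^2\alpha_1$. So $H_*(G_8)$ has Poincar\'e series
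$1+t^4+t^5$.
\item[$n=3$, sign coefficients:] The space $A_3$ has basis $\beta Q^1x$, $Q^1x$, in
degrees $4$ and $5$. So $H_*(G_3;\F_3(\pm1))$ has Poincar\'e series $t/(1-t)$. This
agrees with the Mayer--Vietoris sequence of $G_3\cong\Z/2*\Z/3$.
\end{description}

\end{document}
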